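\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Stable principal bundles with full holonomy in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Given a connected semisimple group $G$ over an algebraically closed field of characteristic $\neq 2,3$, we construct a strongly stable $G$-bundle with full holonomy on every normal projective threefold. The same holds on fourfolds in characteristic zero, and in any dimension $n\geq 2$ if the simple factors of $G$ have rank at least $n$.
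\end{abstract}

\maketitle

\section{Introduction}

Stable vector bundles of large rank exist on every smooth projective variety of dimension at least two, but much less is known when the structure group is prescribed. Balaji \cite{Balaji} constructed stable $G$-bundles on complex surfaces by means of a principal $\SL_2\subset G$. A finer question is whether $G$ is the holonomy group of a stable bundle, in the sense of Balaji and Koll\'ar \cite{BK}. Balaji and Parameswaran \cite[Theorem 3]{BP} proved this on surfaces, for $G$ simple and simply connected, over uncountable fields whose characteristic, if positive, exceeds the Coxeter number. In the introduction to that paper they record the construction of stable $G$-bundles in dimension $\geq 3$ as an open problem. Here we solve it, with full holonomy, for all semisimple groups on threefolds and on complex fourfolds, and for all groups of sufficiently large rank in higher dimensions. We exclude characteristics $2$ and $3$.

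Let $G$ be a connected semisimple group and $E$ a principal $G$-bundle on a polarized normal projective variety $X$. For a representation $V$ of $G$, the associated vector bundle $E(V)$ has degree zero. Consider the condition
\begin{equation}\tag{$*_V$}
\begin{gathered}
\text{every saturated subsheaf of $E(V)$ of degree $\geq 0$}\\
\text{equals $E(W)$ for a subrepresentation $W\subset V$.}
\end{gathered}
\end{equation}
We say that $E$ has \emph{full holonomy} if $(*_V)$ holds for every $V$. For smooth $X$ this means that the holonomy group scheme of \cite{BP} maps onto $G$ (see \cite[Proposition 2.21]{DM}). Such a bundle is $\mu$-stable, because the subsheaf of $E(\Lie G)$ defined by a proper parabolic reduction must have negative degree. Full holonomy is preserved by extension of structure group along a surjection, for instance the Frobenius isogeny, so $E$ is even strongly stable.

For a simple group $G$ define $d(G)$ as follows, regarding $A_1$ as $C_1$ and $B_2$ as $C_2$.
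\[
\begin{array}{c|cccccccc}
G & A_m\ (m\geq 2) & C_m\ (m\geq 1) & \Spin_N\ (N\geq 7) & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
d(G) & m+1 & 2m+1 & \lfloor 2N/3\rfloor & 4 & 6 & 6 & 8 & 8
\end{array}
\]
In every case $d(G)\geq \max(3,\operatorname{rank}G)$.

\begin{Theorem}[Main Theorem]\label{main}
Let $k$ be an algebraically closed field of characteristic $\neq 2,3$, let $(X,\OO_X(1))$ be a polarized normal projective variety of dimension $n\geq 2$, and let $G$ be a connected semisimple group. Assume that either
\begin{enumerate}
\item $n\leq d(G')$ for every simple factor $G'$ of $G$ (which always holds if $n\leq 3$), or
\item $n=4$ and $\operatorname{char}k=0$.
\end{enumerate}
Then $X$ carries a strongly stable principal $G$-bundle with full holonomy.
\end{Theorem}

We do not claim that the numbers $d(G)$ are optimal. However, one cannot pass from $n=4$ to $n=5$ in (2) without producing a stable bundle of rank two on $\PP^5_{\mathbf{C}}$, whose existence is a well-known open question. In types $A$ and $C$ the theorem is close to classical facts about the tangent and null-correlation bundles, and in characteristic zero stability alone can be obtained for $n\leq 4$ from a principal $\SL_2$. The substance of the theorem is full holonomy for the orthogonal and exceptional groups. On surfaces it removes the uncountability hypothesis of \cite{BP} and replaces the Coxeter number by $3$.

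\medskip
\noindent As in \cite{BP}, we work on projective space and then pull back. The construction on $\PP^n$ rests on two ideas:
\begin{enumerate}
\item We modify the trivial bundle along a hyperplane, as in Maruyama's elementary transformations \cite{Maruyama} (see \cite{Wong} for $G$-bundles). The direction of the modification is prescribed on a finite set, as in Mathur's extension theorem \cite{Mathur}, and is chosen to avoid a bounded family of destabilizing objects, as in \cite[Theorem 5.2.5]{HL} and \cite{Mathur}.
\item We perform successive modifications of very different sizes along the \emph{same} hyperplane. A large modification leaves a reduction to a Levi subgroup on a thick neighborhood of the hyperplane, so the next one can take place in a different subgroup of $G$.
\end{enumerate}

\begin{Example}
Every smooth projective variety of dimension $2$, $3$ or $4$ has a stable vector bundle of rank $7$ with holonomy $G_2$. On $\PP^8$ there is an $E_8$-bundle for which all the vector bundles associated with irreducible representations are stable. On $\PP^n$ there are stable orthogonal bundles with holonomy $\SO_N$ of every rank $N\geq\max(7,3n/2)$. For smooth $X$, the theorem also gives nonempty moduli spaces of principal bundles in the sense of \cite{GLSS}.
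\end{Example}

\section{Some Lemmas}

\begin{center}\emph{The field $k$ is algebraically closed, of characteristic $p\geq 0$ with $p\neq 2,3$.}\end{center}

Throughout, $n\geq 2$ and $G$ is connected and semisimple, with Lie algebra $\g$. Subgroups are closed and smooth unless we say otherwise, ``simple'' allows a finite center, and representations are finite-dimensional. An open set is \emph{big} if its complement has codimension $\geq 2$. Stability always refers to slopes.

Every invariant vector in $V$ defines a section of $E(V)$. On projective space, full holonomy follows once there are no other sections.

\begin{lemma}\label{sections}
Let $E$ be a $G$-bundle on $\PP^n$. If $\HH^0(E(\bigwedge^\bullet V))=(\bigwedge^\bullet V)^G$, then $(*_V)$ holds.
\end{lemma}

\begin{proof}
A saturated subsheaf $F\subset E(V)$ of rank $r$ and degree $a\geq 0$ gives a nonzero map $\OO(a)\to E(\bigwedge^rV)$. The image of a nonzero section of $\OO(a)$ is an invariant vector $w\neq 0$. At the generic point $w$ is a Pl\"ucker vector of $F$. So it is decomposable and defines a $G$-stable subspace $W\subset V$. The saturated subsheaves $F$ and $E(W)$ agree generically, hence they are equal.
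\end{proof}

The next lemma lets us pass from $\PP^n$ to other varieties. Results of this kind appear in \cite[Section 6]{BP}; we give a direct argument.

\begin{lemma}\label{pullback}
Let $\pi:X\to\PP^n$ be a finite separable surjection from a normal variety, polarized by $\pi^*\OO(1)$. If $E$ has full holonomy, then so does $\pi^*E$.
\end{lemma}

\begin{proof}
Let $Y$ be the normalization of $\PP^n$ in a Galois closure of $k(X)$, of degree $d$ over $k(\PP^n)$. A saturated subsheaf $F\subset\pi^*E(V)$ of rank $r$ and degree $\geq 0$ determines a saturated rank one subsheaf $M\subset E(\bigwedge^rV)_Y$ of degree $\geq 0$. The product of its $d$ Galois conjugates is a rank one subsheaf of $E(\Sym^d\bigwedge^rV)_Y$, of degree $\geq 0$, whose generic fiber descends to $k(\PP^n)$. The corresponding saturated subsheaf on $\PP^n$ is a subbundle on a big open set, so it too has degree $\geq 0$. It is therefore $E(kw)$ for a $G$-stable line $kw\subset\Sym^d\bigwedge^rV$.

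Trivialize $E$ over an algebraic closure of $k(Y)$. The line $M$ is then spanned by a linear factor of the polynomial $w$. Up to scalars, the irreducible factors of $w$ are defined over $k$, and they are fixed by the connected group $G$. Thus $M$ comes from a $G$-stable line in $\bigwedge^rV$, and we conclude as in Lemma \ref{sections}.
\end{proof}

Our construction will only control one representation at a time, so we need to know that one representation is enough. We first attach a subgroup to any failure of full holonomy. Let $\Phi:\PP^n\to\PP^n$ raise the coordinates to the $p$-th power if $p>0$, and let $\Phi$ be the identity if $p=0$.

\begin{lemma}\label{reduction}
Let $E$ be a $G$-bundle on $\PP^n$ such that $E(V_1)$ is semistable for some faithful representation $V_1$. Suppose $E$ does not have full holonomy. Then there is a connected subgroup $K\subsetneq G$ such that
\begin{enumerate}
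\item for some $e\geq 0$, the bundle $\Phi^{e*}E$ reduces to $K$ on a big open set, and
\item whenever $E$ satisfies $(*_V)$, every $K$-stable subspace of $V$ is $G$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin by recalling an argument of Mehta and Ramanathan \cite{MR}. Let $p>0$ and let $B$ be a semistable bundle of degree zero on $\PP^n$. Suppose $F\subset\Phi^*B$ is saturated with $\mu_{\min}(F)\geq\mu_{\max}(\Phi^*B/F)$. Since $\Omega_{\PP^n}\subset\OO(-1)^{\oplus n+1}$, every map $F\to(\Phi^*B/F)\otimes\Omega_{\PP^n}$ vanishes. So $F$ is preserved by the canonical connection and descends to a subsheaf of $B$. It follows first that $\Phi^*B$ is semistable, and then that its saturated subsheaves of degree zero come from $B$. In particular, $(*_V)$ passes from $E$ to $\Phi^*E$.

Tensor products of strongly semistable bundles are semistable \cite{RR}, and every representation is a subquotient of a sum of tensor powers of $V_1\oplus V_1^\vee$. Hence, in any characteristic, all the bundles $\Phi^{e*}E(V)$ are semistable of degree zero.

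By Lemma \ref{sections}, some $E(V)$ has a section which is not in $V^G$. View it as a nonconstant equivariant map $\sigma:E\to V$, and let $Y$ be the closure of its image. We claim that for any closed $G$-stable $Y'\subsetneq Y$, the points of $\PP^n$ whose fibers map into $Y'$ form a set of codimension $\geq 2$. Indeed, take a nonzero finite-dimensional $G$-submodule $N$ of the ideal of $Y'$ in $k[Y]$. Evaluation gives a nonzero section of $E(N^\vee)$ which vanishes on this set, and by semistability it cannot vanish on a divisor.

The claim implies that $Y$ has a dense orbit $Gv$. Otherwise Rosenlicht's theorem would give a nonconstant invariant rational function on $Y$. It would induce a nonconstant rational function on $\PP^n$, whose general level set would contradict the claim. Applying the claim to $Y\setminus Gv$, we obtain a reduction of $E$ on a big open set $U$ to the scheme-theoretic stabilizer $G_v$. Set $K=(G_v^\circ)_{\mathrm{red}}$, a proper subgroup. As $U$ is simply connected by purity, the reduction lifts to $G_v^\circ$. The map $E/K\to E/G_v^\circ$ is finite and purely inseparable, so after pulling back by some $\Phi^e$ we get a reduction $E_K$ to $K$. This proves (1).

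The variety $G/K$ is finite over $Gv$, hence quasi-affine, so each line bundle on it has a nonzero section. Thus each character $\chi$ of $K$ embeds in $k[G]$, and so in a representation of $G$. Semistability gives $\deg E_K(\chi)\leq 0$, and replacing $\chi$ by $\chi^{-1}$ gives equality. Therefore a $K$-stable subspace $W\subset V$ defines a saturated subsheaf of $\Phi^{e*}E(V)$ of degree zero. If $(*_V)$ holds, this forces $W$ to be $G$-stable.
\end{proof}

\begin{lemma}\label{test}
If $G$ is simple and simply connected, there is a representation $V_0$ such that every $G$-bundle $E$ on $\PP^n$ with $\HH^0(E(V_0))=V_0^G$ has full holonomy.
\end{lemma}

\begin{proof}
Take $V_0=\bigwedge^\bullet V_1\oplus\bigwedge^\bullet\g$ with $V_1$ faithful. By Lemmas \ref{sections} and \ref{reduction}, it suffices to show that each connected $K\subsetneq G$ stabilizes a subspace of $\g$ which is not $G$-stable. If $K$ lies in a proper parabolic subgroup $P$, take $\Lie P$.

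Otherwise $K$ is nontrivial and semisimple: a nontrivial unipotent radical would put it in a proper parabolic by \cite{BT}, and so would a nontrivial central torus. Then $\Lie K$ is a proper subspace of $\g$ containing a nonzero nilpotent element. If it were $G$-stable, it would contain a root space, and hence all root spaces of the same length. The Chevalley structure constants are invertible because $p\neq2,3$, so this ideal would contain all root spaces. Their brackets span the Lie algebra of a maximal torus, so $\Lie K=\g$, a contradiction.
\end{proof}

Lemma \ref{reduction} also allows us to treat the simple factors separately.

\begin{lemma}\label{product}
Let $G=\prod G_i$ with each $G_i$ simple and simply connected. If $\PP^n$ carries a $G_i$-bundle $E_i$ with full holonomy for each $i$, then it carries a $G$-bundle with full holonomy.
\end{lemma}

\begin{proof}
Let $q=\max(p,1)$ and $a_i=c_2(E_i(\g_i))\in\mathbf{Z}$. A strongly semistable bundle on $\PP^n$ with $c_1=c_2=0$ is trivial \cite{BdS}, so $a_i\neq 0$. Pull $E_i$ back by the map raising the coordinates to the power $\ell_i$, where the $\ell_i$ are distinct large primes. This multiplies $a_i$ by $\ell_i^2$ and preserves full holonomy by Lemma \ref{pullback}. So we may assume that $a_i/a_j\notin q^{\mathbf{Z}}$ for $i\neq j$.

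Suppose that $E=\prod E_i$ does not have full holonomy, and take $K$ and $e$ as in Lemma \ref{reduction}. By Chevalley's theorem the image of $K$ in $G_i$ is the stabilizer of a line in some representation, so by part (2) it is all of $G_i$. Hence $K$ is semisimple, and for each $i$ one simple factor of $K$ surjects onto $G_i$ while the others map trivially. Since $\dim K<\dim G$, the same factor $S$ serves two indices $i\neq j$.

There are no special isogenies when $p\neq 2,3$. So the nonzero weights of $K$ on $\g_i$ are the roots of $S$ multiplied by a fixed power of $q$, and likewise for $\g_j$. As $G/K$ is affine, the reduction of $\Phi^{e*}E$ to $K$ extends to all of $\PP^n$. Computing second Chern characters on its flag bundle gives $a_i/a_j\in q^{\mathbf{Z}}$, a contradiction.
\end{proof}

We turn to the construction. Write the points of $\PP^n$ as $[x:t]$ with $x\in\A^n$. Let $H\cong\PP^{n-1}$ be the hyperplane $t=0$, identify its complement with $\A^n$ by $[x:t]\mapsto x/t$, and let $o$ be the origin. A \emph{tower} is a composite $Z\to H$ of projectivizations of vector bundles of rank $\geq n$. The following interpolation statement uses the dimension count from the proof of the main theorem of \cite{Mathur}.

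\begin{lemma}\label{interpolation}
Finitely many closed points of a tower $Z$, lying over distinct points of $H$, are contained in a section of $Z\to H$.
\end{lemma}

\begin{proof}
Lifting the section one stage at a time, we may assume that $Z$ is the bundle of lines in a vector bundle $W$ on $H$ of rank $\geq n$. Let $D\subset H$ be the image of the given points. For $a\gg0$ the sheaf $W(a)\otimes I_D$ is globally generated, and there is a section $w$ of $W(a)$ which spans the given lines along $D$. In the affine space $w+\HH^0(W(a)\otimes I_D)$, vanishing at a fixed point of $H\setminus D$ is a condition of codimension $\geq n>\dim H$. So a general member vanishes nowhere, and it spans the required line subbundle.
\end{proof}

Let $\lambda$ be a cocharacter of a connected reductive group $R$. The elements $b\in R$ for which $\bar b=\lim_{t\to0}\lambda(t)^{-1}b\lambda(t)$ exists form a parabolic subgroup $P$, and $b\mapsto\bar b$ is the projection onto the Levi subgroup $L=Z_R(\lambda)$.

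A \emph{chain} is a sequence $(R_i,\lambda_i)_{1\leq i\leq r}$ of connected reductive subgroups of $G$ with cocharacters, such that
\[L_i\subset R_{i+1}\qquad(1\leq i<r).\]
Given a chain, the group $\Gamma=\Gm\times P_1\times\dots\times P_r$ acts on the right on
\[\widetilde Z=(\A^n\setminus 0)\times R_1\times\dots\times R_r.\]
The element $(c,b_1,\dots,b_r)$ sends $(x,g)$ to $(cx,g')$, where
\[g_1'=g_1b_1,\qquad g_i'=\bigl(\bar b_{i-1}\lambda_{i-1}(c)\bigr)^{-1}g_ib_i\quad(i>1).\]
By induction on $r$, there is a Zariski locally trivial $\Gamma$-torsor $\widetilde Z\to Z$, and $Z\to H$ is a composite of Zariski locally trivial fibrations with fibers $R_i/P_i$. A Zariski locally trivial projective bundle on a smooth variety is a projectivization. So $Z$ is a tower if each $R_i/P_i$ is a projective space of dimension $\geq n-1$. Finally, put
\[\gamma(g,t)=g_1\lambda_1(t)\,g_2\lambda_2(t)\cdots g_r\lambda_r(t).\]
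The next lemma shows that, once the sizes of the $\lambda_i$ are far enough apart, sections of $Z$ give modifications of the trivial $G$-bundle along $H$.

\begin{lemma}\label{hecke}
After replacing the $\lambda_i$ by suitable positive multiples, the following hold.
\begin{enumerate}
\item For a representation $V$ and a polynomial map $s:\A^n\to V$, the condition
\begin{equation}\label{lattice}
s(x/t)\in\gamma(g,t)\,V[t]
\end{equation}
depends only on the image of $(x,g)$ in $Z$, and is a closed condition on $Z$.
\item Every section $z:H\to Z$ determines a $G$-bundle $E_z$ on $\PP^n$, trivialized on $\A^n$, such that $\HH^0(E_z(V))$ consists of the $s$ which satisfy \eqref{lattice} along $z(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $\lambda_i$ by $m_i\lambda_i$, which changes neither $P_i$ nor $L_i$. Write
\[u_i=\lambda_i(t)^{-1}\,b_i\bar b_i^{-1}\,\lambda_i(t),\qquad \gamma_{>i}=g_{i+1}\lambda_{i+1}(t)\cdots g_r\lambda_r(t),\]
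with $\gamma_{>r}=1$. Since $\bar b_i$ commutes with $\lambda_i$, substitution gives
\[\gamma(g',ct)=g_1\lambda_1(t)u_1\cdots g_r\lambda_r(t)u_r\cdot\bar b_r\lambda_r(c)=\gamma(g,t)\,\kappa,\]
where
\[\kappa=(\gamma_{>1}^{-1}u_1\gamma_{>1})\cdots(\gamma_{>r}^{-1}u_r\gamma_{>r})\cdot\bar b_r\lambda_r(c).\]
Embed $G$ in a special linear group. The matrix $u_i$ is polynomial in $t$ and congruent to $1$ modulo $t^{m_i}$. The pole orders of $\gamma_{>i}^{\pm1}$ at $t=0$ are bounded in terms of $\lambda_{i+1},\dots,\lambda_r$ alone. Choose $m_r=1$, and then $m_{r-1},\dots,m_1$ in turn, each larger than the sum of these two bounds. Then $\kappa$ is regular at $t=0$, so it is a morphism $\widetilde Z\times\A^1\times\Gamma\to G$. In particular $\kappa$ preserves $V[t]$. This gives (1), as \eqref{lattice} is the vanishing of the polar part of $\gamma(g,t)^{-1}s(x/t)$.

Let $\Gamma$ act on $\A^1$ by $t\mapsto ct$. The map $\kappa$ satisfies the cocycle identity for $t\neq0$, hence everywhere. It is thus a descent datum for the trivial $G$-bundle on $\widetilde Z\times\A^1$. We obtain a $G$-bundle on
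\[(\widetilde Z\times\A^1)/\Gamma=Z\times_H(\PP^n\setminus o),\]
which is trivialized by $\gamma$ where $t\neq0$. Its pullback along $z$ is a bundle on $\PP^n\setminus o$, trivialized on $\A^n\setminus o$. Gluing it to the trivial bundle on $\A^n$ gives $E_z$. A map $s$ extends across $H$ exactly when $\gamma^{-1}s$ has no pole over $z(H)$, which is (2).
\end{proof}

From now on chains are understood to be rescaled in this way. Since the pole order of $\gamma$ does not depend on $z$, the sections of all the bundles $E_z(V)$ lie in one finite-dimensional space. We can therefore remove the unwanted ones by prescribing $z$ at finitely many points.

\begin{lemma}\label{criterion}
Let $G$ be simple and simply connected. Fix a chain, a tower $Z'$ and a morphism $Z'\to Z$ over $H$. Suppose that for every representation $V$ and every $x\in\A^n\setminus0$ we have
\begin{equation}\label{generating}
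V[t^{-1}]\cap\bigcap_g\gamma(g,t)V[t]=V^G,
\end{equation}
where $g$ runs over the tuples such that the class of $(x,g)$ lies in the image of $Z'$. Then $\PP^n$ carries a $G$-bundle with full holonomy.
\end{lemma}

\begin{proof}
Let $V=V_0$ be as in Lemma \ref{test}. Let $a\geq 0$ bound the pole order of $\gamma$ acting on $V$, and let $\Sigma$ be the space of polynomial maps $\A^n\to V$ of degree $\leq a$. For a closed point $\zeta\in Z'$, let $\Sigma_\zeta\supset V^G$ be the subspace of $\Sigma$ on which \eqref{lattice} holds at the image of $\zeta$.

If $s$ lies in every $\Sigma_\zeta$, then by \eqref{generating} it is constant on each line through $o$, with value in $V^G$. So $s=s(o)\in V^G$. Thus, for $s\in\Sigma\setminus V^G$, the set of $\zeta$ with $s\notin\Sigma_\zeta$ is open and nonempty. It is not contained in finitely many fibers of $Z'\to H$, because $Z'$ is irreducible and $\dim H\geq1$. Lowering the dimension one step at a time, we find points $\zeta_1,\dots,\zeta_l$ over distinct points of $H$ with $\bigcap_j\Sigma_{\zeta_j}=V^G$.

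By Lemma \ref{interpolation} there is a section of $Z'$ through the $\zeta_j$. Let $z$ be the induced section of $Z$. By Lemma \ref{hecke}, a section of $E_z(V)$ lies in $\Sigma$ and in each $\Sigma_{\zeta_j}$. Hence $\HH^0(E_z(V))=V^G$, and Lemma \ref{test} applies.
\end{proof}

To verify \eqref{generating} we will use two elementary facts. First, if $V_{\leq j}$ is the sum of the weight spaces of a cocharacter $\lambda$ with weight $\leq j$, then
\begin{equation}\label{weights}
g\lambda(t)V[t]=\bigoplus_{j\in\mathbf{Z}}t^j\,gV_{\leq j}.
\end{equation}
Second, let $\lambda$ be a nontrivial cocharacter of a simple group $S$. Then
\begin{equation}\label{sign}
\text{a representation of $S$ whose $\lambda$-weights are all $\leq0$, or all $\geq0$, is trivial.}
\end{equation}
Indeed, the weights sum to zero, so they all vanish, and the conjugates of $\lambda(\Gm)$ generate $S$.

\begin{lemma}\label{chains}
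Let $G$ be simple and simply connected, and let $(R_i,\lambda_i)$ be a chain in which every $R_i/P_i$ is a projective space of dimension $\geq n-1$. Suppose that each $\lambda_i$ takes values in a simple subgroup $S_i\subset R_i$, and that the $S_i$ generate $G$. Then $\PP^n$ carries a $G$-bundle with full holonomy.
\end{lemma}

\begin{proof}
We check \eqref{generating} for $Z'=Z$. For the weight filtration of $\lambda_i$, the intersection $\bigcap_{g\in S_i}gV_{\leq j}$ is an $S_i$-module with weights $\leq j$. So \eqref{weights} and \eqref{sign} give
\begin{equation}\label{step}
\bigcap_{g\in S_i}g\lambda_i(t)V[t]\subset V^{S_i}+tV[t].
\end{equation}
Let $v$ belong to the left side of \eqref{generating}. Applying \eqref{step} for $i=r,r-1,\dots,1$, we find that
\begin{equation}\label{descend}
\bigl(g_1\lambda_1(t)\cdots g_{i-1}\lambda_{i-1}(t)\bigr)^{-1}v\in V^{S_i}+tV[t]
\end{equation}
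for all $i$ and all $g_j\in S_j$. Since $v\in V[t^{-1}]$, the case $i=1$ shows that $v$ is constant and fixed by $S_1$. If $v$ is fixed by $S_1,\dots,S_{i-1}$, then the left side of \eqref{descend} equals $v$, so $v$ is fixed by $S_i$. By induction $v\in V^G$.
\end{proof}

For the orthogonal groups and $G_2$ a single modification will suffice, provided we use a nonlinear map to a quadric. We build such maps by taking joins.

\begin{lemma}\label{quadric}
Let $Q\subset\PP^{N-1}$ be a smooth quadric with $N\geq3$, and put $m=\lfloor2N/3\rfloor$. There is a morphism $\PP^{m-1}\to Q$ whose image spans $\PP^{N-1}$.
\end{lemma}

\begin{proof}
We need $N$ linearly independent forms $f_i$ of the same degree in $m$ variables, with no nontrivial common zero, which satisfy a nondegenerate quadratic relation. For $N=3,4,5$ take
\[
\begin{array}{ll}
(u^2,\ uv,\ v^2), & f_1f_3-f_2^2=0,\\[2pt]
(u^3,\ u^2v,\ uv^2,\ v^3), & f_1f_4-f_2f_3=0,\\[2pt]
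(u^4,\ v^4,\ u^2v^2,\ w^4,\ uvw^2),\qquad & f_1f_2+f_3(f_4-f_3)-f_5^2=0.
\end{array}
\]
Given a solution of degree $a$ for $N$, replace each variable by its square and adjoin the forms $y^{2a},y^az^a,z^{2a}$ in two new variables. Adding the quadratic relations, we get a solution for $N+3$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Embed $X$ by a power of $\OO_X(1)$. A general linear projection $X\to\PP^n$ is finite and separable, so by Lemma \ref{pullback} we may assume that $X=\PP^n$. We may replace $G$ by its simply connected cover, and by Lemma \ref{product} we may assume it is simple. It remains to treat $2\leq n\leq d(G)$, and also $\SL_2$ and $\SL_3$ when $n=4$ and $p=0$, since these are the only groups with $d(G)=3$. Fix a maximal torus $T\subset G$.

\medskip\noindent\emph{Types $A$ and $C$.} The groups $\SL_{m+1}$ and $\Sp_{2m}$ have flag varieties $\PP^m$ and $\PP^{2m-1}$. Lemma \ref{chains} with $r=1$ covers $n\leq m+1$ and $n\leq2m$, respectively.

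For $G=\Sp_{2m}$ and $n=2m+1$ we use the frame bundle of the null-correlation bundle. Write $\PP^{2m+1}=S/P$ with $S=\Sp_{2m+2}$ and $P=(G\times\lambda(\Gm))\ltimes U$, and let $E=S/\lambda(\Gm)U$. A regular function on $E$ is an element $f\in k[S]$ fixed by $\lambda(\Gm)U$ under right translation. If $U^-$ is the opposite unipotent radical, then $U^-P$ is dense in $S$, so the $S$-module generated by $f$ is spanned by $U^-Gf$. Its $\lambda$-weights all have the same sign, and \eqref{sign} shows that $f$ is constant. Hence $\HH^0(E(V))=V^G$ for all $V$, and Lemma \ref{sections} applies.

\medskip\noindent\emph{The groups $\Spin_N$ and $G_2$.} Let $A$ be the standard orthogonal representation, of dimension $N$ or $7$. Choose a cocharacter $\lambda$ of $T$ whose weights on $A$ are $(-2,0,\dots,0,2)$ or $(-2,-1,-1,0,1,1,2)$, respectively. Let $y_-$ and $y_+$ be the lines of weight $-2$ and $2$. For the chain $(G,\lambda)$ of length one we have $Z=H\times Q$, where $Q=G/P=Gy_-$ is the quadric in $\PP(A)$.

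For $\Spin_N$ put $W=A$. For $G_2$ put $W=u^\perp$, where $u$ spans the zero weight space of $T$; this is a nondegenerate subspace of dimension $6$. Lemma \ref{quadric} gives a morphism $\PP^{d(G)-1}\to Q$ whose image $Y$ spans $\PP(W)$. We will apply Lemma \ref{criterion} to the tower $Z'=H\times\PP^{d(G)-1}$.

Let $v=\sum_{j\leq0}v_jt^j$ lie in the left side of \eqref{generating}. As $W$ is nondegenerate, the non-orthogonal pairs $(y,y')$ are dense in $Y\times Y$. The open Bruhat cell of $Q$ is the complement of $y_-^\perp$, so each such pair equals $(gy_-,gy_+)$ for some $g\in G$. Moreover $y_+=wy_-$ for a Weyl group element $w$ which inverts $\lambda$. Applying \eqref{weights} to $g$ and $gw$ gives
\[v_j\in gV_{\leq j}\cap gV_{\geq-j}.\]
Thus $v=v_0$, and $v$ is fixed by $g\lambda(\Gm)g^{-1}$. If $K$ is the reduced stabilizer of $v$, then $\Lie K$ contains $h_{y,y'}=\operatorname{Ad}(g)\,d\lambda(1)$. It suffices to show that these elements span $\g$.

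Identify $\mathfrak{so}(A)$ with $\bigwedge^2A$. The lines $y\wedge y'$ span $\bigwedge^2W$. For $\Spin_N$ the element $h_{y,y'}$ spans $y\wedge y'$, and we are done.

For $G_2$ the trace form of $A$ is nondegenerate on $\g$ since $p\neq2,3$. Let $\rho:\bigwedge^2A\to\g$ be the orthogonal projection. The Levi subgroup $Z_G(\lambda)$ acts trivially on $y_-\wedge y_+$, and its fixed space in $\g$ is spanned by $d\lambda(1)$. So $\rho(y\wedge y')\subset k\,h_{y,y'}$, and it is enough to prove $\rho(\bigwedge^2W)=\g$. The orthogonal complement of $\rho(\bigwedge^2W)$ in $\g$ is $\g\cap(u\wedge W)$. This space is $T$-stable and its weights are short roots. A short root vector has rank $4$ on $A$, with Jordan blocks of sizes $3,2,2$, whereas the elements of $u\wedge W$ have rank $\leq2$. So the complement is zero.

\medskip
For the remaining exceptional groups we apply Lemma \ref{chains} with $r=2$. In each case $S_2$ is normalized by $T$, and we take $R_1=S_1$ and $R_2=TS_2$. The group $S_2$ has type $A_m$ or $C_m$, and we choose $\lambda_2$ in $S_2$ so that $R_2/P_2$ is $\PP^m$ or $\PP^{2m-1}$. Let $K$ be the subgroup generated by $S_1$ and $S_2$. To prove $K=G$, it suffices to find roots $\alpha$ which generate the root lattice and satisfy $\g_{\pm\alpha}\subset\Lie K$. Indeed, the roots with this property form a closed symmetric set because $p\neq 2,3$, and such a set contains every root in its $\mathbf{Z}$-span \cite[VI.1.7, Proposition 23]{Bourbaki}.

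Below, $\Sp_{2m}\subset\SL_{2m}$ is the group preserving $e_1\wedge e_2+\dots+e_{2m-1}\wedge e_{2m}$, and $E_{ij}$ denotes an elementary matrix.

\medskip\noindent\emph{Type $F_4$.} The roots are $\pm\e_i\pm\e_j$, $\pm\e_i$ and $\frac12(\pm\e_1\pm\e_2\pm\e_3\pm\e_4)$. Let $S_1$ and $S_2$ be the subgroups of type $C_3$ whose roots are those orthogonal to $\e_3-\e_4$ and to $\e_3+\e_4$, respectively. Take $\lambda_1=(\e_3+\e_4)^\vee$, the coroot of a long root of $S_1$. Then $L_1\subset TS_2$, and both flag varieties are $\PP^5$. The roots $\e_1$, $\e_2$ and $\frac12(\e_1+\e_2+\e_3\pm\e_4)$ each belong to $S_1$ or $S_2$, and they generate the root lattice. This settles $n\leq6$.

\medskip\noindent\emph{Type $E_6$.} Choose a subsystem of type $A_5$, with roots $\e_i-\e_j$. Let $S_1$ be the image of $\Sp_6$ under the corresponding map $\SL_6\to G$. Put $\theta=\e_5-\e_6$ and $\lambda_1=\theta^\vee$. The roots orthogonal to $\theta$ form another subsystem of type $A_5$; let $S_2$ be its subgroup. The group $L_1$ is generated by $\lambda_1(\Gm)$ and the $\Sp_4$ on the first four coordinates, so $L_1\subset TS_2$. Both flag varieties are $\PP^5$.

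The group $K$ contains $\lambda_1(\Gm)$ and $S_2$, so it contains $T$. Its Lie algebra contains $\g_{\pm\theta}$, as well as $E_{16}+E_{52}$ and its transpose. Being $T$-stable, it contains the root spaces of $\pm(\e_1-\e_6)$. Now $\theta$ and the roots of $S_2$ generate a sublattice of index $2$. This sublattice does not contain $\e_1-\e_6$, whose pairing with $\theta^\vee$ is odd. This settles $n\leq6$.

\medskip\noindent\emph{Type $E_8$.} In $\mathbf{Z}^9/\mathbf{Z}(1,\dots,1)$ the roots are $\e_i-\e_j$ and $\pm(\e_i+\e_j+\e_l)$, with distinct indices. Let $S_2$ be the subgroup of type $A_8$ with roots $\e_i-\e_j$. Let $S_1$ be the subgroup of type $A_7$ with roots
\[\e_i-\e_j,\qquad\pm(\e_i+\e_8+\e_9)\qquad(i,j\leq7).\]
Choose $\lambda_1$ in $S_1$ so that the roots of $L_1$ are the $\e_i-\e_j$ with $i,j\leq7$. Then $L_1\subset S_2$, and the flag varieties are $\PP^7$ and $\PP^8$. The roots of $S_2$ generate a sublattice of index $3$ which does not contain $\e_1+\e_8+\e_9$. This settles $n\leq8$.

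\medskip\noindent\emph{Type $E_7$.} In $\mathbf{Z}^8/\mathbf{Z}(1,\dots,1)$ the roots are the $\e_i-\e_j$ and the sums of four distinct $\e_i$. Let $S_2\supset T$ be the subgroup of type $A_7$ with roots $\e_i-\e_j$, and let $S\subset S_2$ be the image of $\Sp_8$. Put $\lambda_1=(\e_7-\e_8)^\vee$. Its centralizer $L$ in $S$ is generated by $\lambda_1(\Gm)$ and the $\Sp_6$ on the first six coordinates. We will move $S$ out of $S_2$ while keeping $L$ fixed.

The root subgroups of
\[\beta_{ij}=\e_i+\e_j+\e_7+\e_8\qquad(i<j\leq6)\]
commute with each other and with $\lambda_1$. Their product is a vector group on which $\SL_6$ acts as on $\bigwedge^2k^6$. Let $g\in G$ correspond to $e_1\wedge e_2+e_3\wedge e_4+e_5\wedge e_6$, so that $g$ centralizes $L$. Put $S_1=gSg^{-1}$. Then $\lambda_1$ is a cocharacter of $S_1$ with $L_1=L\subset S_2$, and both flag varieties are $\PP^7$.

Consider $\xi=\operatorname{Ad}(g)(E_{18}+E_{72})\in\Lie S_1$ and the root
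\[\alpha=\e_1+\e_3+\e_4+\e_7=(\e_1-\e_8)+\beta_{34}.\]
Each term in the expansion of $\xi$ has weight $\e_1-\e_8$ or $\e_7-\e_2$ plus a sum of roots $\beta_{ij}$. Take the linear form which is $-1$ on $\e_1,\dots,\e_6$ and $3$ on $\e_7,\e_8$. Its values on $\e_1-\e_8$, $\e_7-\e_2$, $\beta_{ij}$ and $\alpha$ are $-4$, $4$, $4$ and $0$. So the only term of weight $\alpha$ is the bracket of a root vector for $\beta_{34}$ with $E_{18}$, which is nonzero.

Since $T\subset K$, we get $\g_\alpha\subset\Lie K$. The Weyl group of $S_2$ permutes the sums of four distinct $\e_i$ transitively, so $\Lie K$ contains all root spaces. This settles $n\leq8$ and completes case (1) of the theorem.

\medskip\noindent\emph{The groups $\SL_2$ and $\SL_3$ on $\PP^4$ in characteristic zero.} Here we use two classical bundles. Let $F$ be the Horrocks--Mumford bundle \cite{HM}, normalized so that $c_1(F)=-1$; it has $\HH^0(F)=0$. Let $\varphi:\PP^4\to\PP^4$ square the coordinates. Then $(\varphi^*F)(1)$ has trivial determinant. It has no sections, because $\varphi_*\OO(1)$ is a sum of line bundles of degree $\leq0$. It is therefore stable. Every proper connected subgroup of $\SL_2$ stabilizes a line in $k^2$, so the associated $\SL_2$-bundle has full holonomy by Lemma \ref{reduction}.

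Now let $F$ be Tango's bundle of rank three on $\PP^4$ (see \cite{Tango} and \cite[I.4.3]{OSS}). It is stable (see \cite{Cascini}), and its total Chern class is
\[(1-2h)/(1-h)^5=1+3h+5h^2+5h^3,\]
where $h$ is the hyperplane class. So $F(-1)$ has $c_1=0$ and $c_3=2$. If the associated $\SL_3$-bundle did not have full holonomy, Lemma \ref{reduction} would reduce it on a big open set to a proper connected subgroup acting irreducibly on $k^3$. Such a subgroup is conjugate to $\SO_3$. Then $F(-1)$ would be self-dual on that open set, hence on $\PP^4$, which contradicts $c_3\neq0$.
\end{proof}

\end{document}
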